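\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\C{\mathbb{C}}
\newcommand\A{\mathbb{A}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\X{\mathfrak{X}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Picard number one from a congruence modulo $4$]
{Quartic surfaces with Picard number one from a congruence modulo $4$}
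\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Luijk proved that the quartic K3 surfaces over $\Q$ that have geometric
Picard number one and infinitely many rational points are Zariski dense in
their moduli space. His proof rests on point counts made by computer. We give
a short proof that can be checked entirely by hand and uses no \'etale
cohomology. It is explicit: every quartic form congruent modulo $4$ to
$w^4+2wz^3+x^3y+y^3z+z^3x+xyz^2$ defines a smooth surface of geometric Picard
number one.
\end{abstract}

\maketitle

\section{Introduction}

By the Noether--Lefschetz theorem, the Picard group of a very general complex
quartic surface is generated by a plane section. The exceptions form a
countable union of hypersurfaces in the space of quartics, so the theorem says
nothing directly about surfaces over $\Q$. The problem of writing down such a
quartic over a number field is attributed to Mumford. Van Luijk \cite{vL07}
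solved it, and at the same time answered a question of Swinnerton-Dyer and
Poonen about rational points, by giving a constructive proof of the following
theorem.

\begin{theorem}[van Luijk]\label{main}
The surfaces over $\Q$ that have geometric Picard number $1$ and infinitely
many rational points form a Zariski dense subset of the moduli space of K3
surfaces with a very ample polarization of degree $4$.
\end{theorem}

Van Luijk compares the reductions of a quartic at the good primes $2$ and $3$.
He determines the characteristic polynomials of Frobenius on \'etale
cohomology from the Weil conjectures and machine counts of points over ten or
more extensions of each prime field. His rational points lie on elliptic
curves, whose torsion he controls by Mazur's theorem. Elsenhans and Jahnel
refined the method by using the Galois module structure of the Picard group
\cite{EJ11a}, and showed that one good prime can suffice \cite{EJ11b}. Their
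examples still require a Frobenius polynomial found by computer, as do the
recent examples of higher degree in \cite{AS26} and \cite{dV26}. The earlier
existence theorems of Terasoma \cite{Te85} and Ellenberg \cite{El04} need no
computer, but they rest on $\ell$-adic monodromy and Hilbert irreducibility
and give no equations.

We prove Theorem \ref{main}, again with explicit equations, without any of
these tools. We use a single prime of \emph{bad} reduction. Modulo $2$ our
surfaces become a purely inseparable cover $w^4=f(x,y,z)$ of the plane, whose
Picard group has rank $1$ for a trivial reason. Any further divisor class in
characteristic $0$ must therefore be visible in the local class groups at the
seven singular points of the reduction. Together these groups give a Galois
representation that, if nonzero, is irreducible of dimension $7\cdot 3=21$.
Since the Picard number is at most $20$, no class is visible there. The
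rational points will lie on rational plane curves.

Several ingredients have a history. Griffiths and Harris \cite{GH85} proved
the Noether--Lefschetz theorem by degeneration, and Koll\'ar \cite{Ko95}
degenerated hypersurfaces to inseparable covers to prove nonrationality.
Dolgachev and Kond\=o \cite{DK03} studied a quartic $w^4=f$ in characteristic
$2$ with seven singular points of type $A_3$. The idea of excluding divisors
by a Galois action on the singular points of an inseparable cover occurs, in
equal characteristic, in the work of Blass (following Deligne) and Lang on
generic Zariski surfaces \cite{Bl85,La87}. That inertia acts at a rational
double point through a Weyl group is a known principle, going back to
Brieskorn; see \cite{Ku23}. Finally, the plan of combining a congruence
condition with a special plane section is van Luijk's, and \cite{vL07}
contains an example in which that section is rational. No result of these
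papers is used below.

Section \ref{sec:prereq} contains the standard facts we assume and two lemmas
of local algebra. Theorem \ref{main} is proved in Section \ref{sec:proof}.

\section{Prerequisites}\label{sec:prereq}

A smooth quartic surface in $\P^3$ is a K3 surface. Over an algebraically
closed field of characteristic $0$, the Picard group of a K3 surface is free
of rank at most $h^{1,1}=20$, its intersection form is even, and it does not
change on passing to a larger algebraically closed field; see
\cite[Chapters 1 and 17]{Hu16}. The \emph{geometric Picard number} of a K3
surface is the rank of its Picard group over an algebraic closure of the base
field.

We write $\Cl$ for the group of Weil divisor classes of a normal noetherian
domain or integral scheme. Equivalently, it is the group of reflexive modules
of rank one, and so it pulls back along flat maps. Over a local ring, such a
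module is free if and only if its completion is free.

The first lemma is well known for the analogous complex singularities. We give
a proof that works in mixed characteristic.

\begin{lemma}\label{class}
Let $O$ be a complete discrete valuation ring with uniformizer $\pi$, and let
$q=\prod_{i=1}^n(t-\alpha_i)$, where $n\geq1$ and the $\alpha_i\in\pi O$ are
distinct. Then
\[
B=O[[t,u,v]]/(uv-q)
\]
is a normal domain. The group $\Cl B$ is generated by the classes of the
primes $\fp_i=(u,t-\alpha_i)$, and the sum of these classes is zero.
\end{lemma}

\begin{proof}
A prime of $B$ that contains the partial derivatives $v$, $u$, $-q'$ of $uv-q$
contains $q$ and $q'$. It then contains the discriminant of $q$, hence $\pi$,
and hence $t$. So the three-dimensional hypersurface $B$ is regular away from
its closed point, and is therefore a normal domain. The divisor of $u$ is
$\sum\fp_i$.

The ring $B/(\pi,t)=(O/\pi)[[u,v]]/(uv)$ has two nonmaximal primes, which come
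from $\fa_1=(\pi,t,u)$ and $\fa_2=(\pi,t,v)$. The semilocal ring of $B$ at
$\fa_1$ and $\fa_2$ is regular, so all its divisors are principal. Hence
$\Cl B$ is generated by the primes $\fq$ of height one that lie in neither
$\fa_1$ nor $\fa_2$. It suffices to show that such a prime $\fq$ becomes
principal in $B[1/u]$.

Put $R=O[[t]]$ and $A=R[u,v]/(uv-q)$, so that $B$ is the completion of $A$ at
$(\pi,t,u,v)$, and put $\fq_0=\fq\cap A$. By the choice of $\fq$, the ring
$B/(\fq,\pi,t)$ has finite length. As $R$ is complete, it follows that $B/\fq$
is generated as an $R$-module by finitely many monomials in $u$ and $v$
\cite[Theorem 8.4]{Ma86}. Thus $A/\fq_0=B/\fq$. This is a complete local ring,
so it equals its own completion $B/\fq_0B$. Hence $\fq=\fq_0B$, and $\fq_0$
has height one by flatness. The ring $A[1/u]=R[u,u^{-1}]$ is factorial, so
$\fq_0A[1/u]$ is principal, and therefore so is $\fq B[1/u]$.
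\end{proof}

Now let $K$ be a finite unramified extension of $\Q_2$ with ring of integers
$W$. Call a monic quartic $q\in W[t]$ \emph{admissible} if
\[
q\equiv t^4+2bt^2+2t+2e \pmod 4
\]
for some $b\in W$ and $e\in W^*$, and write $e(q)$ for the class of $e$ in
$W/2$. Such a polynomial is Eisenstein, so it has four distinct roots. Let
$V(q)$ be the $\Q$-vector space with one basis vector for each root, modulo
the sum of the four basis vectors. It is a representation of
$\Gal(\overline K/K)$ of dimension $3$.

\begin{lemma}\label{galois}
Let $q$ and $r$ be admissible. Then $V(q)$ is irreducible, and if
$V(q)\cong V(r)$, then $e(q)^3=e(r)^3$.
\end{lemma}

\begin{proof}
Give $2$ valuation $1$, and let a bar denote reduction modulo the maximal
ideal of the integers of $\overline K$. A root $\alpha$ of $q$ has valuation
$1/4$ and satisfies
\begin{equation}\label{residues}
\overline{\alpha^4/2}=e(q),\qquad \overline{q'(\alpha)/2}=1.
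\end{equation}
The monic cubic $q(\alpha+T)/T$ has its middle coefficients in $2W[\alpha]$
and has constant term $q'(\alpha)$, so its roots have valuation $1/3$. None of
them lies in $K(\alpha)$, whose value group is $\frac14\Z$. The cubic is
therefore irreducible over $K(\alpha)$. So the Galois group of $q$ is doubly
transitive, that is, it is $A_4$ or $S_4$, and $V(q)$ is irreducible.

Suppose that $V(q)\cong V(r)$. Comparing kernels shows that $q$ and $r$ have
the same splitting field. In $A_4$, and in $S_4$, all subgroups of index $4$
are conjugate, so $r$ has a root $\beta$ in $K(\alpha)$. Both $\alpha$ and
$\beta$ are uniformizers of the ring of integers $W[\alpha]$, so
$\beta=\varphi(\alpha)$ for some $\varphi\in tW[t]$. Put
$\lambda=\overline{\varphi'(0)}=\overline{\beta/\alpha}$. If
$\alpha_2,\alpha_3,\alpha_4$ are the other roots of $q$, then the
$\varphi(\alpha_j)$ are the other roots of $r$, and
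\[
\frac{r'(\beta)}{q'(\alpha)}
=\prod_{j=2}^4\frac{\varphi(\alpha)-\varphi(\alpha_j)}{\alpha-\alpha_j}.
\]
Each factor reduces to $\lambda$. Applying \eqref{residues} to $q$ and to $r$,
we get $\lambda^3=1$ and $\lambda^4=e(r)/e(q)$. Hence $e(q)^3=e(r)^3$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin with the Picard number. Put
\[
f=x^3y+y^3z+z^3x+xyz^2,\qquad F_0=w^4+2wz^3+f.
\]

\begin{theorem}\label{picard}
Let $F\in\Z[x,y,z,w]$ be a quartic form with $F\equiv F_0\pmod 4$. Then the
surface $X\subset\P^3_\Q$ given by $F=0$ is smooth, and
$\Pic X_{\overline\Q}$ is generated by the class $H$ of a plane section.
\end{theorem}

\begin{proof}
\emph{Step 1: the singular points modulo $2$.}
The reduction of $X$ is the surface $Y\colon w^4=f$. At its singular points
the derivatives
\[
f_x=x^2y+yz^2+z^3,\qquad f_y=x^3+y^2z+xz^2,\qquad f_z=y^3+xz^2
\]
vanish. For $z=0$ this forces $x=y=w=0$, so we may take $z=1$. The first two
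equations become $y(x+1)^2=1$ and $y^2=x(x+1)^2$. In terms of $s=1/(x+1)$ they
say that $y=s^2$ and $x=s^6$. Then $f_z=0$ and $f=s^{20}+s^8$. So the singular
points of $Y$ are
\[
P_s=[s^6:s^2:1:s^5+s^2],\qquad\text{where } s^7+s+1=0.
\]
Repeated squaring of $s^8=s^2+s$ gives $s^{64}=s^4+s$ and $s^{128}=s$. As
$s\notin\F_2$, the element $s$ has degree $7$ over $\F_2$. Thus there are
seven points $P_s$, and they are conjugate over $\F_2$. Having only isolated
singularities, $Y$ is geometrically integral.

A singular point of $X$ over $\overline\Q_2$, written with coprime integral
coordinates, would reduce to some $P_s$, so $z$ would be a unit. This is
impossible, because $\partial F/\partial w\equiv 2z^3\pmod 4$. Hence $X$ is
smooth.

\smallskip
\emph{Step 2: local equations.}
Let $K$ be the unramified extension of $\Q_2$ of degree $14$, with ring of
integers $W$. We claim that the completed local ring at $P_s$ of the
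hypersurface $F=0$ in $\P^3_W$ is isomorphic over $W$ to
\begin{equation}\label{local}
W[[t,u,v]]/(uv-q_s),\qquad\text{with $q_s$ admissible and } e(q_s)=s^5+1.
\end{equation}
Lift $s$ to $\sigma\in W$, and put $\omega=\sigma^5+\sigma^2$ and $R=W[[t]]$.
The local equation at $P_s$ is
\[
G(\xi,\eta)=F(\sigma^6+\xi,\ \sigma^2+\eta,\ 1,\ \omega+t)\in R[\xi,\eta].
\]
We have $f(\sigma^6,\sigma^2,1)=\sigma^{20}+\sigma^8+2\sigma^6$ and
$\omega^4\equiv\sigma^{20}+2\sigma^{14}+\sigma^8\pmod4$. Therefore
\[
G(0,0)\equiv t^4+2\omega^2t^2+2t+2e\pmod 4,\qquad
e=\sigma^{20}+\sigma^{14}+\sigma^8+\sigma^6+\sigma^5+\sigma^2 .
\]
Since $s^{14}=s^2+1$ and $s^{20}=s^8+s^6$, the residue class of $e$ is
$s^5+1\neq0$.

Modulo $2$, the derivatives $G_\xi$ and $G_\eta$ do not involve $t$ and vanish
at $(0,0)$, and the quadratic part of $G$ in $\xi,\eta$ is
\begin{equation}\label{quadratic}
s^8\xi^2+s^{-2}\xi\eta+s^2\eta^2 .
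\end{equation}
Its Hessian determinant $s^{-4}$ is nonzero. By Hensel's lemma, $G_\xi$ and
$G_\eta$ have a common zero in $2R\times 2R$. Let $c\in R$ be the value of $G$
there. Taylor expansion at this zero shows that $c\equiv G(0,0)\pmod 4$. By
Weierstrass preparation, and its uniqueness over $W/4$, the series $c$ is a
unit times an admissible polynomial $q_s$ with $e(q_s)=s^5+1$.

After translating the common zero to the origin, we can write
$G=c+a_0\xi^2+a_1\xi\eta+a_2\eta^2$, where the $a_i\in R[[\xi,\eta]]$ reduce to
the coefficients of \eqref{quadratic} modulo the maximal ideal. The form
\eqref{quadratic} is defined over $\F_{2^7}$, so it has two distinct linear
factors over $W/2=\F_{2^{14}}$. By Hensel's lemma in $R[[\xi,\eta]]$, we get
$G=c+a_0(\xi-r_1\eta)(\xi-r_2\eta)$, with $a_0$ and $r_1-r_2$ units. We take
these two factors as new coordinates $u,v$ over $R$, and absorb a unit in $u$.
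This proves \eqref{local}.

\smallskip
\emph{Step 3: every divisor class is locally torsion.}
Choose a finite Galois extension $L$ of $\Q_2$ that contains $K$ and the roots
of all the $q_s$, and over which generators of the geometric Picard group of
$X$ are defined. Let $O$ be its ring of integers and $\pi$ a uniformizer. Let
$\X\subset\P^3_O$ be given by $F=0$, and from now on write $Y$ for its special
fiber. The scheme $\X$ is smooth over $O$ away from the points $P_s$, where its
completed local rings are
\[
B_s=O[[t,u,v]]/(uv-q_s).
\]
So $\X$ is normal by Lemma \ref{class}. As $Y$ is a principal prime divisor,
we have $\Cl\X=\Pic X_L$. Pulling back gives a map
\[
\delta\colon \Pic X_L\otimes\Q\longrightarrow \bigoplus_s C_s,
\qquad C_s=\Cl B_s\otimes\Q .
\]
The group $\Gal(L/\Q_2)$ acts on $\X$, and hence on both sides, and $\delta$
is equivariant. By Step 1 this group permutes the seven summands transitively.

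We claim that $\delta=0$. Suppose not. Then some $C_s$ is nonzero, and so all
of them are. The subgroup $\Gal(L/K)$ acts on $B_s$ through the coefficients,
fixing $t,u,v$. By Lemma \ref{class}, its representation on $C_s$ is a
quotient of $V(q_s)$. By Lemma \ref{galois} we conclude that
$C_s\cong V(q_s)$, and that it is irreducible.

The seven elements $e(q_s)=s^5+1$ are the conjugates of an element of
$\F_{128}\setminus\F_2$, so they are distinct. Their cubes are also distinct,
because $3\nmid 127$. By Lemma \ref{galois} again, the $C_s$ are pairwise
nonisomorphic representations of $\Gal(L/K)$. The image of $\delta$ is
therefore the sum of some of the $C_s$. Being nonzero and stable under
$\Gal(L/\Q_2)$, it is the sum of all seven, and has dimension $21$. But
$\Pic X_L$ has rank at most $20$. This contradiction proves the claim.

\smallskip
\emph{Step 4: conclusion.}
Let $D\in\Pic X_L=\Cl\X$. By Step 3, some positive multiple $mD$ is trivial in
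every $\Cl B_s$. It is then Cartier at every $P_s$, so it is the class of a
line bundle $\mathcal L$ on $\X$.

The projection $Y\to\P^2$ to the coordinates $x,y,z$ is a homeomorphism, and
the fourth power of any local function on $Y$ is a local function on $\P^2$.
Applying this to transition functions, we see that
$\mathcal L^{\otimes4}|_Y$ comes from $\P^2$. So for some $n$ the bundle
$\mathcal M=\mathcal L^{\otimes 4}(-n)$ is trivial on $Y$. As $Y$ is a surface
in $\P^3$, we have $H^1(Y,\O_Y)=0$. The exact sequence
\[
0\longrightarrow\mathcal M\stackrel{\pi}{\longrightarrow}\mathcal M
\longrightarrow\O_Y\longrightarrow0
\]
and Nakayama's lemma give $H^1(\X,\mathcal M)=0$, so the section $1$ of $\O_Y$
lifts to $\mathcal M$. The zero locus of the lift is proper over $O$ and
misses $Y$, so it is empty. Hence $\mathcal M$ is trivial and $4mD=nH$.

Thus $X$ has geometric Picard number $1$. If $H=kD_0$ for a generator $D_0$ of
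$\Pic X_{\overline\Q}$, then $4=k^2D_0^2$ with $D_0^2$ even, so $k=\pm1$.
\end{proof}

\begin{remark}
The term $2wz^3$ is invisible in $Y$. Its role is to supply the linear term of
$q_s$, which makes the Galois group doubly transitive. Without it the theorem
fails, since the surface $w^4+f=0$ contains lines above the bitangents of the
curve $f=0$.
\end{remark}

The surface $F_0=0$ contains the points $[1:-t^4:0:t]$ for all $t\in\Q$, so it
is already an example with geometric Picard number $1$ and infinitely many
rational points. To get a dense set of examples, we vary this parametrized
curve together with the surface.

Let $a,b,c$ be polynomials in $t$ of degree at most $4$. We regard them as
binary quartic forms, and write $\Res$ for the resultant of two such forms.
The classical implicit equation of the plane curve $[x:y:w]=[a:b:c]$ is
\[
g_{a,b,c}(x,y,w)=x^{-4}\Res(ya-xb,\ wa-xc).
\]
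The identity $y(wa-xc)-w(ya-xb)=x(wb-yc)$ shows that $x^4$ divides $y^4$ times
this resultant, and hence the resultant itself. So $g_{a,b,c}$ is a quartic
form. Its coefficients are forms of degree $8$ over $\Z$ in the coefficients
of $a,b,c$. It vanishes at $(a(t),b(t),c(t))$ whenever $a(t)\neq 0$. If
$a,b,c$ have no common zero on $\P^1$, then it vanishes at no point $[1:y:w]$
outside the image of $[a:b:c]$, so it is nonzero. For example,
\[
g_{1,-t^4,t}=x^{-4}\Res(y+xt^4,\ w-xt)=w^4+x^3y .
\]

Let $M\cong\A^{35}$ be the space of quartic forms in $x,y,z,w$. Let
$T\cong\A^{51}$ be the space of tuples $(a,b,c,h,\gamma)$, where $a,b,c$ are as
above, $h$ is a cubic form in $x,y,z,w$, and $\gamma$ is a $4\times4$ matrix.
We have a polynomial map with integer coefficients
\[
\Phi\colon T\to M,\qquad
(a,b,c,h,\gamma)\mapsto(g_{a,b,c}+zh)\circ\gamma .
\]
The next proposition expresses the classical fact that a general quartic
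surface has a tritangent plane.

\begin{proposition}\label{dominant}
The map $\Phi$ is dominant.
\end{proposition}

\begin{proof}
We work over $\C$. Let $N\subset M$ be the linear space of forms
$Q(yw,wx,xy)+zh$, with $Q$ a ternary quadratic form and $h$ a cubic form. For
general $Q$, the conic $Q=0$ is smooth and misses the three coordinate points,
so it is parametrized by pairwise coprime binary quadratic forms
$p_1,p_2,p_3$. Its Cremona transform $Q(yw,wx,xy)=0$ is then an irreducible
quartic curve, parametrized by the forms $(a,b,c)=(p_2p_3,p_3p_1,p_1p_2)$,
which have no common zero. After scaling $(a,b,c)$ we therefore have
$Q(yw,wx,xy)=g_{a,b,c}$. Hence the closure of the image of $\Phi$ contains the
image of
\[
\Psi\colon N\times\GL_4\to M,\qquad (E,\gamma)\mapsto E\circ\gamma .
\]

It now suffices to show that the differential of $\Psi$ is surjective at one
point. Take the point $(E,1)$ with
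\[
E=x^2y^2+y^2w^2+w^2x^2+z(x^3+y^3+w^3).
\]
The quotient $M/N$ has as a basis the nine monomials obtained from $x^3y$ and
$x^4$ by permuting $x,y,w$. The image of the differential contains $N$, the
elements
\[
x\,\frac{\partial E}{\partial y}\equiv 2x^3y \pmod N,\qquad
x\,\frac{\partial E}{\partial z}=x^4+xy^3+xw^3,
\]
and their images under permutations of $x,y,w$. These span $M$.
\end{proof}

A very ample divisor of degree $4$ embeds a K3 surface in $\P^3$ as a smooth
quartic. So the open subset of $M$ of forms that define smooth surfaces maps
onto the moduli space of Theorem \ref{main}, and dense subsets have dense
images.

\begin{proof}[Proof of Theorem \ref{main}]
We have $F_0=\Phi(\tau_0)$ for
\[
\tau_0=(1,\ -t^4,\ t,\ y^3+xyz+xz^2+2wz^2,\ 1)\in T(\Z).
\]
The set $\Sigma$ of all $\tau\in T(\Z)$ with $\tau\equiv\tau_0\pmod 4$ is
Zariski dense in the affine space $T$. By Proposition \ref{dominant}, the set
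$\Phi(\Sigma)$ is Zariski dense in $M$.

Let $\tau=(a,b,c,h,\gamma)\in\Sigma$. Then $\Phi(\tau)\equiv F_0\pmod 4$, so by
Theorem \ref{picard} the surface $\Phi(\tau)=0$ is smooth and has geometric
Picard number $1$. As $\det\gamma$ is odd, this surface is isomorphic over $\Q$
to the surface $g_{a,b,c}+zh=0$. For each $t\in\Z$ the integer $a(t)$ is odd,
so the latter surface contains the rational point $[a(t):b(t):0:c(t)]$. The
function $c/a$ is not constant, since $c(0)$ is even and $c(1)$ is odd. Hence
there are infinitely many such points.
\end{proof}

\section{Open problems}

The rational points found above lie on a single curve, and the proof of
Theorem \ref{picard} uses a reduction that is special to quartics. This leaves
two questions that our argument does not answer.

\begin{question}
Are the rational points Zariski dense on the surface $F_0=0$?
\end{question}

\begin{question}
Can local class groups at one bad prime be used to exhibit, without a
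computer, K3 surfaces over $\Q$ of degree $6$, $8$, or $10$ with geometric
Picard number $1$?
\end{question}

\begin{thebibliography}{EJ11b}

\bibitem[AS26]{AS26} A. Auel and H. Scheible, \emph{Noether--Lefschetz general
complete intersection K3 surfaces over the rationals}, preprint, 2026,
arXiv:2603.03253.

\bibitem[Bl85]{Bl85} P. Blass, \emph{Picard groups of Zariski surfaces},
Compositio Math. 54 (1985), pp. 3--36.

\bibitem[dV26]{dV26} V. de Vries, \emph{K3 surfaces over $\Q$ of degree $10$
that have Picard rank $1$}, preprint, 2026, arXiv:2603.06457.

\bibitem[DK03]{DK03} I. Dolgachev and S. Kond\=o, \emph{A supersingular K3
surface in characteristic $2$ and the Leech lattice}, Int. Math. Res. Not.
(2003), no. 1, pp. 1--23.

\bibitem[El04]{El04} J. Ellenberg, \emph{K3 surfaces over number fields with
geometric Picard number one}, in Arithmetic of higher-dimensional algebraic
varieties, Progr. Math. 226, Birkh\"auser, 2004, pp. 135--140.

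\bibitem[EJ11a]{EJ11a} A.-S. Elsenhans and J. Jahnel, \emph{On the computation
of the Picard group for K3 surfaces}, Math. Proc. Cambridge Philos. Soc. 151
(2011), pp. 263--270.

\bibitem[EJ11b]{EJ11b} A.-S. Elsenhans and J. Jahnel, \emph{The Picard group of
a K3 surface and its reduction modulo $p$}, Algebra Number Theory 5 (2011),
pp. 1027--1040.

\bibitem[GH85]{GH85} P. Griffiths and J. Harris, \emph{On the
Noether--Lefschetz theorem and some remarks on codimension-two cycles}, Math.
Ann. 271 (1985), pp. 31--51.

\bibitem[Hu16]{Hu16} D. Huybrechts, \emph{Lectures on K3 surfaces} (Cambridge
University Press, 2016).

\bibitem[Ko95]{Ko95} J. Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer.
Math. Soc. 8 (1995), pp. 241--249.

\bibitem[Ku23]{Ku23} J. Kountouridis, \emph{Monodromy of rational singularities
on surfaces in mixed characteristic}, preprint, 2023, arXiv:2312.09175.

\bibitem[La87]{La87} J. Lang, \emph{The factoriality of Zariski rings},
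Compositio Math. 63 (1987), pp. 273--290.

\bibitem[Ma86]{Ma86} H. Matsumura, \emph{Commutative ring theory} (Cambridge
University Press, 1986).

\bibitem[Te85]{Te85} T. Terasoma, \emph{Complete intersections with middle
Picard number $1$ defined over $\Q$}, Math. Z. 189 (1985), pp. 289--296.

\bibitem[vL07]{vL07} R. van Luijk, \emph{K3 surfaces with Picard number one and
infinitely many rational points}, Algebra Number Theory 1 (2007), pp. 1--15;
arXiv:math/0506416.

\end{thebibliography}

\end{document}
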